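\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}
\newtheorem{example}[theorem]{Example}

\newcommand{\D}{\mathsf{D}}
\newcommand{\cl}{\mathsf{c}}
\newcommand{\mm}{\mathsf{m}}
\newcommand{\ww}{\mathsf{w}}
\newcommand{\dd}{\mathsf{d}}
\newcommand{\kk}{\mathfrak{k}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\ii}{\mathrm{i}}
\newcommand{\bR}{\mathbb{R}}
\newcommand{\bC}{\mathbb{C}}
\newcommand{\bZ}{\mathbb{Z}}
\newcommand{\hg}{\widehat{\gamma}}
\newcommand{\hG}{\widehat{\Gamma}}
\newcommand{\KH}{\mathrm{K}^0}
\DeclareMathOperator{\ind}{index}
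\DeclareMathOperator{\Irr}{Irr}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\dv}{div}
\DeclareMathOperator{\Rm}{Rm}
\DeclareMathOperator{\ad}{ad}
\DeclareMathOperator{\Ad}{Ad}

\begin{document}
\sloppy
\title{Proper moment maps and the $L^2$-index of Dirac operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a moment map criterion for an invariant elliptic operator on a non-compact manifold to be Fredholm on each isotypic component of a compact group $K$. No discrete symmetry is required. When a discrete group $\Gamma$ is present, the criterion is equivalent to the $(\Gamma,K)$-admissibility of Loizides and Song, and yields their theorem together with its converse. For spin-c Dirac operators with proper moment map we then show that the $L^2$-index exists and satisfies $[Q,R]=0$ in two situations. In the first, the action grows more slowly than the moment map. The second, in which there is no growth condition, is that of high powers of a prequantum line bundle over a manifold of bounded curvature. Examples show that properness alone is not enough.
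\end{abstract}
\maketitle

\section{Introduction}
Let $K$ be a compact Lie group acting isometrically on a complete Riemannian manifold $M$, and let $\D$ be an invariant spin-c Dirac operator. The connection on the determinant line bundle gives a closed 2-form $\omega$ and a moment map $\mu\colon M\to\kk^\ast$. If $M$ is compact and $K$ is connected, the multiplicities in the index of $\D$ are computed on the reduced spaces; this is the $[Q,R]=0$ theorem (cf. \cite{TZ,PV}). The reduced spaces stay compact as long as $\mu$ is proper. One may therefore hope that $\D$ is then \emph{$K$-Fredholm}, that is, Fredholm on each isotypic component, with an index given by the same rule.

The usual approach avoids this question by changing the operator. Braverman \cite{Br} added to $\D$ a rapidly growing zeroth order term, and obtained an index in the formal completion $R^{-\infty}(K)$ of the representation ring. For proper moment maps, indices of this type were shown to satisfy $[Q,R]=0$ by Ma--Zhang \cite{MZ} and Paradan \cite{P2} in the symplectic case, and by Hochs--Song \cite{HS} in the spin-c case; see also \cite{F}. We call the index of Hochs and Song the \emph{formal quantization} $Q^{-\infty}(M)$. These results say nothing about the kernel of $\D$ itself. For coadjoint orbits attached to discrete series, the formal quantization has been matched with an actual representation by Paradan \cite{P1,P3}.

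For the undeformed operator, the closest earlier result is due to Loizides and Song \cite[Theorem 3.7]{LS}. They assume that $\D$ is also invariant under a central extension of a discrete group $\Gamma$, and that the two actions satisfy a condition called $(\Gamma,K)$-admissibility. They conclude that $\D$ defines a class in $\KH(K\ltimes C_0(M/\Gamma))$, so that it is $K$-Fredholm when $M/\Gamma$ is compact. This is the basis of their quantization of Hamiltonian loop group spaces, and for those spaces the index was computed in \cite{LS2,L}. The periodicity is essential to their proof, and it is pointed out in \cite{LS2} that for a general Hamiltonian space with proper moment map the corresponding index is not defined.

In this paper we dispense with the discrete group. Theorem \ref{thm:class} produces the K-homology class for a first order elliptic operator whose moment map is large compared with the generating vector fields. Theorem \ref{thm:periodic} shows that in the periodic case this condition, admissibility, and the existence of the class are all equivalent. Thus we recover the theorem of Loizides and Song, without assuming a free action or finite propagation speed, and we obtain its converse. We also find that their hypothesis is restrictive: on a connected manifold it forces $\Gamma$ to be virtually abelian.

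Our main result is Theorem \ref{thm:main}. Let $M$ and $K$ be connected and let $\mu$ be proper. We prove that $\D$ is $K$-Fredholm and that
\begin{equation}\label{eqn:main}
\ind_K(\D)=Q^{-\infty}(M),
\end{equation}
so that the $L^2$-index satisfies $[Q,R]=0$, under either of the following hypotheses.
\begin{enumerate}[label=(\alph*)]
\item The generating vector fields satisfy $(1+|\omega|)|V_\xi|^2+|\nabla V_\xi|^2=o(|\mu|^2)$.
\item There is an invariant orthogonal almost complex structure $J$ such that the Riemann curvature, $\nabla J$ and $\omega-g(J\cdot,\cdot)$ are smaller than a constant depending only on $\dim M$.
\end{enumerate}
Hypothesis (a) includes the cocompact admissible case. Hypothesis (b) places no condition on the action beyond properness of $\mu$. After rescaling, it holds for all high powers of a prequantum line bundle on an almost K\"ahler manifold with bounded curvature and $\nabla J$. The power required depends neither on $K$ nor on the isotypic component. Without (a) or (b) the statement is false: on the complex hyperbolic plane at low level, both the Fredholm property and \eqref{eqn:main} can fail (Example \ref{ex:ball}).

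The reason to expect such results is Kostant's formula. On an isotypic component the Lie derivative is bounded, so the covariant derivative along $V_\xi$ is roughly multiplication by $-\ii\mu_\xi$. Hence $\mu_\xi^2/|V_\xi|^2$ acts as a potential. Under (b), however, we have no lower bound for this ratio. The main step is to show that wherever $|\mu|$ is large on a ball, some component of $\mu$ is almost non-negative on a smaller ball. This is proved by a blow-up argument in which $\kk$ degenerates to a nilpotent Lie algebra. Patching these components gives a \emph{bounded} deformation of $\D$. It is Fredholm for large values of the parameter and semi-Fredholm for all non-negative values, and it follows that $\D$ is Fredholm too.

Section \ref{sec:prelim} collects background. Section \ref{sec:class} treats general first order operators, and Section \ref{sec:index} proves \eqref{eqn:main}. The blow-up argument is in the appendix.

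\medskip
\noindent\textbf{Notation.}
We identify $\kk\simeq\kk^\ast$ by an invariant inner product, scaled so that $|[\xi,\eta]|\le|\xi||\eta|$. An index $a$ refers to an orthonormal basis $\xi_a$ of $\kk$. For $\xi\in\kk$ we put $V_\xi(y)=\frac{d}{dt}\big|_0\exp(-t\xi).y$ and $W_\xi=\nabla V_\xi$, a skew endomorphism of $TM$. The infinitesimal action on sections is $\LL_\xi$. Point-wise norms are written $|\cdot|$ and $L^2$ norms $\|\cdot\|$. For an endomorphism, $|\cdot|$ is the operator norm and $|\cdot|_1$ the trace norm. Clifford multiplication satisfies $\cl(v)^2=-|v|^2$, and $\Rm$ is the Riemann tensor. Positive constants $C,c$ may change from line to line.

\section{Dirac operators and moment maps}\label{sec:prelim}

\subsection{Isotypic components.}\label{sec:iso}
Let $S=S^+\oplus S^-$ be an equivariant Hermitian vector bundle over a Riemannian $K$-manifold $M$. For $\pi\in\Irr(K)$ put $H_\pi=(L^2(M,S)\otimes\pi^\ast)^K$, so that the $\pi$-isotypic component is $H_\pi\otimes\pi$. Smooth compactly supported elements of $H_\pi$ will be called \emph{$\pi$-sections}. On these $\LL_\xi$ acts through the factor $\pi^\ast$, and so there is a point-wise bound
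\begin{equation}\label{eqn:Lie}
|\LL_\xi s|\le\lambda_\pi|\xi|\,|s|.
\end{equation}
Only finitely many irreducible representations have Casimir eigenvalue below a given bound. This gives the following statement in the opposite direction.

\begin{lemma}\label{lem:Casimir}
Let $s_j\in C_c^\infty(M,S)$ satisfy $\|s_j\|\ge c$ and $\|\LL_as_j\|\le C$. Then there is a finite sum $e\in C^\ast(K)$ of isotypic projections such that $\|es_j\|\ge c/2$ for all $j$.
\end{lemma}

We say that an inequality holds \emph{at infinity} if it holds for all $\pi$-sections supported outside a compact set, which may depend on $\pi$. Let $\D$ be an invariant, odd, symmetric operator of Dirac type on a complete manifold. If $\|\D s\|\ge c\|s\|$ at infinity for sections of $S^+$, then by the Rellich lemma $\D^+$ has finite-dimensional kernel and closed range on $H_\pi$. The same applies to $S^-$, and if both estimates hold then $\D$ is Fredholm on $H_\pi$ (cf. \cite{BB}). To combine estimates we use the identity
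\begin{equation}\label{eqn:IMS}
\|\D s\|^2=\sum_{j=1,2}\Big(\|\D(\phi_js)\|^2-\big\||d\phi_j|s\big\|^2\Big),\qquad \phi_1^2+\phi_2^2=1,
\end{equation}
with $\phi_1,\phi_2$ invariant.

\subsection{Deformed spin-c Dirac operators.}\label{sec:spinc}
Let $K$ be connected, let $M$ be complete and connected of dimension $2m$, and let $S$ be an equivariant spinor module. Fix an invariant Hermitian connection on the determinant line bundle, with curvature $-2\ii\omega$, and let $\D$ be the associated Dirac operator. The moment map is defined by $2\ii\mu_\xi=\LL_\xi-\nabla_{V_\xi}$ on the determinant line bundle. It satisfies $d\mu_\xi=-\iota(V_\xi)\omega$. We write $\omega=g(A\cdot,\cdot)$.

For $E\in\End(TM)$ let $\cl(E)=\sum_j\cl(e_j)\cl(Ee_j)$, where $e_j$ is an orthonormal frame. The singular value decomposition gives $|\cl(E)|\le|E|_1$. On $S$ one has
\begin{equation}\label{eqn:Kostant}
\LL_\xi=\nabla_{V_\xi}+\ii\mu_\xi-\tfrac14\cl(W_\xi).
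\end{equation}
Given a smooth map $\nu\colon M\to\kk$, we define $\mu_\nu$, $V_\nu$, $W_\nu$, $\LL_\nu$ at $y$ by substituting $\xi=\nu(y)$. Thus
\[ \nabla V_\nu=W_\nu+P_\nu,\qquad P_\nu X=V_{d\nu(X)}.\]
For equivariant $\nu$ put $\D_\nu=\D-\ii\cl(V_\nu)$. The anticommutator of $\D$ and $\cl(V)$ is $\cl(\nabla V)-2\nabla_V$, so \eqref{eqn:Kostant} gives the Bochner formula (cf. \cite{TZ,HS})
\begin{equation}\label{eqn:Bochner}
\D_{t\nu}^2=\D^2+t^2|V_\nu|^2+t\Big(2\mu_\nu+2\ii\LL_\nu-\ii\cl\big(\tfrac12W_\nu+P_\nu\big)\Big).
\end{equation}
On $\pi$-sections the coefficient of $t$ is bounded below by the function
\[ b_\nu=2\mu_\nu-2\lambda_\pi|\nu|-\big|\tfrac12W_\nu+P_\nu\big|_1.\]
For any vector field $X$, expanding $\|\nabla s+tX^\flat\otimes s\|^2\ge0$ gives $\|\nabla s\|^2\ge\int(t\dv X-t^2|X|^2)|s|^2$. With the Lichnerowicz formula we obtain, for $t\ge0$ and $\pi$-sections $s$,
\begin{equation}\label{eqn:Riccati}
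\|\D_{t\nu}s\|^2\ge\int\Big(t^2\big(|V_\nu|^2-|X|^2\big)+t(\dv X+b_\nu)-C\big(|\Rm|+|A|\big)\Big)|s|^2,
\end{equation}
where $C$ depends only on $m$.

\subsection{The formal quantization.}\label{sec:formal}
An equivariant map $\nu$ is \emph{taming} if the zero set of $V_\nu$ is compact. Braverman \cite{Br} (see also \cite[Section 2]{HS}) showed that there are then positive invariant functions $f$, called admissible, for which $\D_{f\nu}$ is $K$-Fredholm. They satisfy
\begin{equation}\label{eqn:admissible}
(1+|b_{f\nu}|)/|V_{f\nu}|^2\to0\quad\text{at infinity},
\end{equation}
and they may be multiplied by positive constants or changed on compact sets. The index $\ind(M,\nu)\in R^{-\infty}(K)$ does not depend on $f$, the metrics or the connection. It is invariant under homotopies of taming maps and satisfies excision. On an incomplete manifold it is defined after a conformal change of the metric outside a compact set.

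Suppose $\mu$ is proper, and let $U_\ell=\{|\mu|<\ell\}$. Since $d|\mu|^2=-2\iota(V_\mu)\omega$, the map $\mu$ is taming on $U_\ell$ whenever $\ell>0$ is a regular value of $|\mu|$. Hochs and Song \cite{HS} proved that each multiplicity in $\ind(U_\ell,\mu)$ is eventually constant, so that one can define
\[ Q^{-\infty}(M)=\lim_{\ell\to\infty}\ind(U_\ell,\mu).\]
They also expressed these multiplicities as sums of spin-c quantizations of reduced spaces. When the generic stabilizer is abelian, the multiplicity of the representation with infinitesimal character $\lambda$ is the quantization of $\mu^{-1}(K.\lambda)/K$.

\section{A Fredholm property without a discrete group}\label{sec:class}
In this section $K$ and $M$ need not be connected. We let $\D$ be any odd, invariant, essentially self-adjoint first order elliptic operator on an equivariant graded Hermitian bundle $S$.

\subsection{Dominant moment maps.}
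Let $p\colon M\to Y$ be a smooth equivariant map to a $K$-manifold or orbifold. We regard functions on $Y$ as functions on $M$. To say that $\D$ \emph{defines a class} in $\KH(K\ltimes C_0(Y))$ means that it is an unbounded cycle: $[\D,\psi]$ is bounded and $\alpha\psi(1+\D^2)^{-1}$ is compact, for all $\psi\in C_c^\infty(Y)$ and $\alpha\in C^\ast(K)$.

Let $\nabla$ be a Hermitian connection on $S$, not necessarily invariant. Its moment map is the family of bundle endomorphisms $\mm_\xi=\LL_\xi-\nabla_{V_\xi}$. Put
\[ \ww(y)=\min_{v\in S_y,\ |v|=1}\ \max_{|\xi|\le1}\ \frac{|\mm_\xi v|}{1+|V_\xi(y)|}.\]

\begin{definition}
The operator $\D$ is \emph{uniform over $Y$} if, for each $\psi\in C_c^\infty(Y)$, the commutator $[\D,\psi]$ is bounded and $\|\psi\nabla s\|\le C_\psi(\|\D s\|+\|s\|)$ for $s\in C_c^\infty(M,S)$. The moment map is \emph{dominant} if $\ww$ is proper on the pre-image of each compact subset of $Y$.
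\end{definition}

\begin{example}
A Dirac operator whose Lichnerowicz term is bounded below is uniform over a point. For a unitary representation of $K$ on $\bC^m$ with proper moment map, $\mu$ grows quadratically and $V_\xi$ linearly, so the moment map is dominant.
\end{example}

\begin{theorem}\label{thm:class}
\begin{enumerate}[label=\textup{(\alph*)}]
\item If $\D$ is uniform over $Y$ and the moment map is dominant, then $\D$ defines a class in $\KH(K\ltimes C_0(Y))$. In particular, if $Y$ is compact then $\D$ has discrete spectrum on each $H_\pi$ and is $K$-Fredholm.
\item Let $M$ be complete, with bounded curvature and positive injectivity radius, and let the $V_\xi$ be bounded. Let $\D$ be the Dirac operator of an invariant Clifford connection $\nabla$ with bounded curvature. Then $\D$ defines a class in $\KH(C^\ast(K))$ if and only if $\ww$ is proper.
\end{enumerate}
\end{theorem}
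\begin{proof}
(a) Let $s$ be a $\pi$-section, with components $s_l$ in an orthonormal basis of $\pi^\ast$. By \eqref{eqn:Lie}, $|\mm_\xi s_l|\le\lambda_\pi|s|+|V_\xi||\nabla s|$ for $|\xi|\le1$. Hence $\ww|s_l|\le\lambda_\pi|s|+|\nabla s|$, and for invariant $\psi\in C_c^\infty(Y)$ we get
\[ \|\ww\psi s\|\le C\big(\|\D s\|+\|s\|\big).\]
The function $\ww$ tends to infinity on the support of $\psi$ in $M$. So as $s$ ranges over the unit ball of the graph norm in $H_\pi$, the sections $\psi s$ have uniformly small norm outside large compact sets. On compact sets the Rellich lemma applies. Therefore $\psi(1+\D^2)^{-1/2}$ is compact on each $H_\pi$, and $e\psi(1+\D^2)^{-1}$ is compact for every finite sum $e$ of isotypic projections. Elements of the form $e\psi$ give an approximate unit of $K\ltimes C_0(Y)$, which proves (a).

(b) One direction follows from (a). Suppose that $\ww(y_j)$ is bounded and $y_j\to\infty$. Choose unit vectors $v_j\in S_{y_j}$ with $|\mm_av_j|$ bounded. Extend $v_j$ by radial parallel transport over a ball of fixed small radius, and cut it off to obtain a section $s_j$. The curvature bounds give $c\le\|s_j\|\le C$ and $\|\nabla s_j\|\le C$. If $F$ is the curvature of $\nabla$, then $\nabla_X\mm_\xi=F(V_\xi,X)$ is bounded, so $\|\mm_as_j\|$ and $\|\LL_as_j\|$ are bounded too. Thus $s_j\to0$ weakly in the graph norm, while $\|es_j\|\ge c/2$ for the projection $e$ of Lemma \ref{lem:Casimir}. Hence $e(1+\D^2)^{-1}$ is not compact.
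\end{proof}

\subsection{The periodic case.}
Let $\Gamma$ be a countable discrete group, and let $K\ltimes\Gamma$ act isometrically on $M$ with $\Gamma$ acting properly. Put $Y=M/\Gamma$. Suppose that a $U(1)$ central extension $\hG$ acts unitarily on $S$, covering the action of $\Gamma$ and commuting with $\D$. As in \cite{LS}, no relation between the actions of $K$ and $\hG$ on $S$ is assumed. Following \cite[Definition 3.1]{LS}, $S$ is \emph{$(\Gamma,K)$-admissible} if $\|\alpha\hg s\|\to0$ as $\gamma\to\infty$, for all $\alpha\in C^\ast(K)$ and $s\in L^2(M,S)$. Let $\nabla$ be any $\hG$-invariant Hermitian connection; one exists because the action is proper.

\begin{theorem}\label{thm:periodic}
The operator $\D$ is uniform over $Y$, and the following are equivalent:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $S$ is $(\Gamma,K)$-admissible;
\item the moment map is dominant;
\item $\D$ defines a class in $\KH(K\ltimes C_0(Y))$.
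\end{enumerate}
If these hold and $M$ is connected, then $\Gamma$ has a finite index subgroup isomorphic to some $\bZ^r$.
\end{theorem}

The proof uses one lemma.

\begin{lemma}\label{lem:commutant}
Let $M_0$ be a component of $M$, and let $\cA$ be the $\ast$-algebra of smooth bundle endomorphisms over $M_0$ that commute with $\D$. For $b\in\cA$ the function $\tr(b^\ast b)$ is constant. Consequently evaluation at any point is injective on $\cA$, the algebra $\cA$ is finite-dimensional, and its elements have constant eigenvalues.
\end{lemma}
\begin{proof}
We may assume $b=b^\ast$. The first order part of $[\D,b]=0$ says that $b$ commutes with the symbol of $\D$. On a dense open set we can write locally $b=\sum\beta_j\Pi_j$, with smooth eigenvalues and eigenprojections. The $\Pi_j$ commute with the symbol, and $\Pi_j[\D,\Pi_l]\Pi_j=0$ for all $j,l$. Hence $0=\Pi_j[\D,b]\Pi_j=[\D,\beta_j]\Pi_j$. By ellipticity $d\beta_j=0$. So $d\tr(b^2)$ vanishes on a dense set.
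\end{proof}

\begin{proof}[\textbf{Proof of Theorem} \ref{thm:periodic}]
For $\psi\in C_c^\infty(Y)$ the endomorphism $[\D,\psi]$ is periodic with cocompact support, hence bounded. Choose $\chi\in C_c^\infty(M)$ with $\sum_\gamma(\gamma\cdot\chi)^2\ge|\psi|^2$, and a compact neighborhood $N$ of its support. The interior elliptic estimate bounds $\|\chi\nabla s\|^2$ by $C\int_N(|\D s|^2+|s|^2)$. The translates of $N$ have bounded overlap, so summing over $\Gamma$ proves uniformity. Now (ii)$\Rightarrow$(iii) follows from Theorem \ref{thm:class}.

(iii)$\Rightarrow$(i). It is enough to treat $s\in C_c^\infty(M,S)$. Choose $\psi$ equal to $1$ on the image of its support. Then $\alpha\hg s=\alpha\psi(1+\D^2)^{-1}\hg(1+\D^2)s$, and $\hg(1+\D^2)s$ tends weakly to zero.

(i)$\Rightarrow$(ii). The identity component of $K$ commutes with $\Gamma$, so the $V_\xi$ are $\Gamma$-invariant. Therefore
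\[ \kappa_a(\hg):=\hg^{-1}\LL_a\hg-\LL_a=\hg^{-1}\mm_a\hg-\mm_a \]
is a bundle endomorphism, and it commutes with $\D$. If (ii) fails, there are $\gamma_j\to\infty$ and $y_j\to y$ with $\ww(\gamma_j.y_j)$ bounded. Let $M_0$ be the component of $y$. The lowest eigenvalue of $\sum_a\kappa_a(\hg_j)^\ast\kappa_a(\hg_j)\in\cA$ is bounded in $j$, as one sees by evaluating at $y_j$. Let $\Pi_j\in\cA$ be the corresponding eigenprojection. By Lemma \ref{lem:commutant} we may assume that $\Pi_j$ converges in $\cA$ to a non-zero projection $\Pi$. Choose $s\in C_c^\infty(M_0,S)$ with $\Pi s\ne0$. Then
\[ \|\LL_a\hg_j\Pi_js\|=\|(\LL_a+\kappa_a(\hg_j))\Pi_js\| \]
is bounded. By Lemma \ref{lem:Casimir}, $\|e\hg_j\Pi_js\|\ge c$ for some $e\in C^\ast(K)$ and all large $j$. Since $\Pi_js\to\Pi s$, this contradicts (i).

Finally let $M$ be connected. The tuples $(\LL_a+b_a)_a$ with $b_a\in\cA$ form a finite-dimensional affine space, with Euclidean metric $\sum\tr(b_a^\ast b_a)$. The group $\hG$ acts on it isometrically by conjugation. By (ii), $\sum_a|\kappa_a(\hg)|\to\infty$ as $\gamma\to\infty$, so this action is proper. Thus $\Gamma$ acts properly and isometrically on the non-empty affine subspace fixed by $U(1)$, and Bieberbach's theorem gives the last claim.
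\end{proof}

\begin{remark}
In the application to loop groups in \cite[Section 4]{LS}, $K$ is a torus, $\Gamma$ is its integral lattice $\Lambda$, and the two actions commute up to a homomorphism $\kappa\colon\Lambda\to\Lambda^\ast$. There $\kappa_a(\widehat\lambda)=\pm2\pi\ii\langle\kappa(\lambda),\xi_a\rangle$. So the class exists exactly when $\kappa$ is injective, which is the hypothesis made in \cite{LS}.
\end{remark}

\section{Application to quantization}\label{sec:index}
We return to the setting of Section \ref{sec:spinc}. We first state the main theorem and reduce it to the construction of a suitable map $\nu$. We then treat the two hypotheses in turn, and end with counterexamples.

\subsection{The $L^2$-index.}
\begin{definition}\label{def:flat}
The triple $(M,g,\omega)$ is \emph{$\epsilon$-flat} if there is an invariant orthogonal almost complex structure $J$ such that $|\Rm|+|\nabla J|+|A-J|\le\epsilon$ everywhere. In this case we define an equivariant map $h\colon M\to\kk$ by $h_\xi=-\tr(JW_\xi)$.
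\end{definition}
No bound on the injectivity radius is assumed. On a K\"ahler manifold with $A=J$, the endomorphism $-JW_\xi$ is the Hessian of $\mu_\xi$.

\begin{theorem}\label{thm:main}
There is a constant $\epsilon_m>0$, depending only on $m$, with the following property. Let $\mu$ be proper, and assume that one of the following holds:
\begin{enumerate}[label=\textup{(\alph*)}]
\item for each $\xi\in\kk$, $(1+|\omega|)|V_\xi|^2+|W_\xi|^2=o(|\mu|^2)$ at infinity;
\item $(M,kg,\omega)$ is $\epsilon_m$-flat for some constant $k>0$.
\end{enumerate}
Then $\D$ is $K$-Fredholm and $\ind_K(\D)=Q^{-\infty}(M)$. In case \textup{(b)}, the $L^2$-kernel of $\D$ lies in one of the two half-spinor bundles.
\end{theorem}

\begin{corollary}\label{cor:symplectic}
Let $(M,\omega_0,J)$ be a complete connected almost K\"ahler manifold with $|\Rm|,|\nabla J|\le B$. Let $L$ be a prequantum line bundle and $\mathcal K$ the canonical bundle. There is a number $k_0=k_0(m,B)$ such that the following holds for every $k\ge k_0$ and every compact connected group $K$ of symmetries of $(M,J,L)$ with proper moment map $\mu_0$. The Dirac operator on
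\[ S=\wedge T^\ast_{0,1}M\otimes\mathcal K\otimes L^k \]
is $K$-Fredholm, and its $L^2$-kernel is a representation with finite multiplicities, equal to $Q^{-\infty}(M)$. The same holds with $\mathcal K$ replaced by an equivariant square root, when one exists.
\end{corollary}

\subsection{Comparison with the formal quantization.}
Fix $\pi$ and put $\lambda_\pi'=\lambda_\pi+m$. The next lemma is a variant, for an arbitrary $\nu$, of the estimates of \cite{TZ,HS}. The trace norm term is familiar from \cite{PV}.

\begin{lemma}\label{lem:compact}
Let $\nu$ be equivariant and let $Z\subset M$ be compact. Suppose that
\begin{equation}\label{eqn:positive}
\mu_\nu+\tfrac14|W_\nu|_1>\lambda_\pi'|\nu|
\end{equation}
at each zero of $V_\nu$ in $Z$. Then $\|\D_{t\nu}s\|^2\ge ct\|s\|^2$ for some $c>0$, all large $t$, and all $\pi$-sections supported in $Z$.
\end{lemma}
\begin{proof}
Let $y\in Z$ be a zero. Put $\beta=\nu(y)$, $W=W_\nu(y)$ and $P=P_\nu(y)$. The fields $V_\beta$ and $V_\nu$ commute and vanish at $y$, so $W$ commutes with $W+P$, and hence with $P$. The range of $P$ lies in the tangent space to the orbit. There $WV_\eta=V_{[\eta,\beta]}$, so the eigenvalues of $W$ on this space have modulus at most $|\beta|$.

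Split $T_yM=T'\oplus T''$, where $T''$ belongs to the eigenvalues of $W$ of modulus at most $|\beta|$ and $T'$ to the others. Then $P$ preserves both summands and has range in $T''$, so it vanishes on $T'$. The trace norm is additive over the two blocks, and therefore
\[ |W+P|_1-|\tfrac12W+P|_1\ge\tfrac12\big|W|_{T'}\big|_1-\tfrac12\big|W|_{T''}\big|_1\ge\tfrac12|W|_1-2m|\beta|.\]
With \eqref{eqn:positive} this gives $|\nabla V_\nu|_1+b_\nu>0$ at $y$.

The trace norm is dual to the operator norm. Using a partition of unity, we can thus find $\delta>0$ and a smooth $O\in\End(TM)$ with $|O|^2\le1-\delta$, such that $\tr(O\nabla V_\nu)+b_\nu>0$ at all zeros in $Z$. Take $X=OV_\nu$ in \eqref{eqn:Riccati}. At the zeros, $\dv X=\tr(O\nabla V_\nu)$. Hence $\delta t|V_\nu|^2+\dv X+b_\nu$ has a fixed positive lower bound on $Z$ for all large $t$, and the lemma follows.
\end{proof}

\begin{proposition}\label{prop:compare}
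Let $\mu$ be proper, and let $h,\nu\colon M\to\kk$ be any smooth equivariant maps such that:
\begin{enumerate}[label=\textup{(\roman*)}]
\item $|h_\xi|\le|W_\xi|_1$ for all $\xi$, and $|\mu+\theta h|\to\infty$ at infinity, uniformly for $0\le\theta\le\frac14$;
\item $\nu\to0$ and $\liminf(\mu_\nu+\frac14h_\nu)>0$ at infinity;
\item $\|\D_{t\nu}s\|^2\ge ct\|s\|^2$ at infinity for all large $t$, with $c$ and the compact set independent of $t$.
\end{enumerate}
Then for large $t$ the index of $\D_{t\nu}$ on $H_\pi$ is the multiplicity of $\pi$ in $Q^{-\infty}(M)$.
\end{proposition}
\begin{proof}
Choose an interval $[\ell',\ell]$ of regular values of $|\mu|$. Take it so far out that the multiplicity of $\pi$ in $\ind(U_\ell,\mu)$ has stabilized, and that outside $U_{\ell'}$
\[ |\mu+\theta h|>\lambda_\pi'\quad(0\le\theta\le\tfrac14),\qquad \mu_\nu+\tfrac14h_\nu>\lambda_\pi'|\nu|.\]
Let $\chi_1,\chi_2\colon M\to[0,1]$ be invariant, zero on $U_\ell$ and equal to $1$ outside a compact set, with $\chi_1=1$ on the support of $\chi_2$. Put
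\[ \nu'=(1-\chi_2)\big(\mu+\tfrac14\chi_1h\big)+\chi_2\nu.\]
Outside $U_{\ell'}$ we have $\langle\mu+\frac14\chi_1h,\nu'\rangle>\lambda_\pi'|\nu'|$, which implies \eqref{eqn:positive} for $\nu'$. By Lemma \ref{lem:compact}, (iii) and \eqref{eqn:IMS}, the operator $\D_1=\D_{t\nu'}$ satisfies
\begin{equation}\label{eqn:outside}
\|\D_1s\|^2\ge c't\|s\|^2
\end{equation}
for large $t$ and all $\pi$-sections supported outside $U_{\ell'}$. It differs from $\D_{t\nu}$ by a compactly supported endomorphism, so it has the same index.

Let $\ell'<\ell''<\ell$. Let $\D_2=\D_{tf\mu}$ be Braverman's operator on $U_\ell$, with the metric unchanged and $f=1$ on $U_{\ell''}$. It agrees with $\D_1$ on $U_{\ell''}$. As $V_\mu$ has no zeros in $U_\ell\setminus U_{\ell'}$, equations \eqref{eqn:Bochner} and \eqref{eqn:admissible} show that $\D_2$ also satisfies \eqref{eqn:outside}.

We finish with a standard relative index argument (cf. \cite{Bu}). Let $\chi$ be an invariant cutoff supported in $U_{\ell''}$ and equal to $1$ near $\overline{U}_{\ell'}$, and put $\tau=\sqrt{c't}$. On the direct sum of the two spaces $H_\pi$, with the grading of the second reversed, consider the odd operator
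\[ \begin{pmatrix}\D_1&\tau\chi\\ \tau\chi&-\D_2\end{pmatrix}.\]
Its index is $\ind(\D_1)-\ind(\D_2)$, because $\chi$ is relatively compact. Its square has diagonal entries $\D_j^2+\tau^2\chi^2$. By \eqref{eqn:IMS} and \eqref{eqn:outside} these are at least $\tau^2-C$, with $C$ independent of $t$. The off-diagonal entries are $\pm\tau\cl(d\chi)$. So the operator is invertible for large $t$, and the two indices agree.
\end{proof}

\subsection{Slowly growing actions.}
\begin{proof}[\textbf{Proof of Theorem} \ref{thm:main}\textup{(a)}]
Take $\nu=\mu/(1+|\mu|^2)$ and $h=0$. At infinity $\nu\to0$ and $\mu_\nu\to1$. Also $|d\nu|\le C|d\mu|/|\mu|^2$ and $|d\mu_\xi|\le|\omega||V_\xi|$. The hypothesis therefore shows that $V_\nu$, $W_\nu$ and $P_\nu$ tend to zero, and so $b_\nu\to2$. Applying \eqref{eqn:Bochner} with $t=-1$ gives
\[ 0\le\|\D_{-\nu}s\|^2\le\|\D s\|^2+\int\big(|V_\nu|^2-b_\nu\big)|s|^2,\]
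so $\|\D s\|\ge\|s\|$ at infinity. Applying it with $t\ge0$ now gives $\|\D_{t\nu}s\|^2\ge(1+t)\|s\|^2$ at infinity. Since $V_\nu$ is bounded, the operators $\D_{t\nu}$, $t\ge0$, form a continuous family of Fredholm operators on $H_\pi$. Proposition \ref{prop:compare} computes their common index.
\end{proof}

\subsection{Arbitrary actions on $\epsilon$-flat manifolds.}
In this subsection $h$ is the map of Definition \ref{def:flat}, and all constants $C,c$ depend only on $m$. The endomorphisms $JG$, where $G$ is symmetric, non-negative and commutes with $J$, form a convex cone. Let $\dd(W)$ be the distance from $W$ to this cone. On the cone the trace norm equals $-\tr(JW)$, so
\begin{equation}\label{eqn:cone}
|W_\xi|_1\le h_\xi+C\,\dd(W_\xi).
\end{equation}
The geometric input is the following result, proved in Appendix \ref{sec:convex}.

\begin{proposition}\label{prop:field}
For each $\eta\in(0,\frac12]$ there is an $\epsilon\in(0,\eta]$, depending only on $m$ and $\eta$, with the following property. Let $M$ be $\epsilon$-flat and $\mu$ proper. Then $|\mu+\theta h|\to\infty$ at infinity, uniformly for $0\le\theta\le\frac14$. Moreover there is a smooth equivariant map $\nu$, tending to zero at infinity, such that outside a compact set
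\begin{equation}\label{eqn:field}
\begin{gathered}
|V_\nu|\le\eta/\epsilon,\qquad |W_\nu|\le C,\qquad \mu_\nu\ge-\eta,\\
|P_\nu|+\dd(W_\nu)\le\eta(1+\mu_\nu),\qquad \mu_\nu+\tfrac14h_\nu\ge c.
\end{gathered}
\end{equation}
\end{proposition}

\begin{proof}[\textbf{Proof of Theorem} \ref{thm:main}\textup{(b)}]
Scaling $g$ multiplies $\D$ by a constant, so we may take $k=1$. We will choose $\eta$ small in terms of $m$ alone, and $\epsilon_m$ will be the corresponding $\epsilon$. Let $\nu$ be given by Proposition \ref{prop:field}. Fix $\pi$. We work outside a compact set, so that \eqref{eqn:field} holds and $\lambda_\pi|\nu|\le\eta$.

\emph{Step 1: large $t$.} Take $X=-JV_\nu$ in \eqref{eqn:Riccati}. Then $|X|=|V_\nu|$ and $\dv X\ge h_\nu-C(|P_\nu|+\epsilon|V_\nu|)$. By \eqref{eqn:cone} and \eqref{eqn:field},
\[ \dv X+b_\nu\ge2\big(\mu_\nu+\tfrac14h_\nu\big)-C\eta(1+\mu_\nu).\]
Since $|h_\nu|\le C$ and $\mu_\nu+\frac14h_\nu\ge c$, we have $1+\mu_\nu\le C(\mu_\nu+\frac14h_\nu)$. So for small $\eta$ the right hand side is at least $c$. Thus there is a $t_0$, depending only on $m$, such that
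\begin{equation}\label{eqn:large}
\|\D_{t\nu}s\|^2\ge(ct-C)\|s\|^2\ge\tfrac12ct\|s\|^2\qquad\text{for }t\ge t_0.
\end{equation}

\emph{Step 2: $0\le t\le t_0$.} We prove an estimate on one half-spinor bundle. For $t=0$ it is the well-known spectral gap for positive line bundles (cf. \cite{BU,MM}).

The operator $\D_{t\nu}$ is the Dirac operator of the connection $\nabla^t=\nabla-\ii tV_\nu^\flat$, for which $A$ is replaced by
\[ A_t=A+t\big(2W_\nu+P_\nu-P_\nu^\ast\big).\]
The Lichnerowicz formula reads $\D_{t\nu}^2=(\nabla^t)^\ast\nabla^t-\frac{\ii}{2}\cl(A_t)+O(\epsilon)$. The quantity $\int\sum_j\langle\ii\nabla^t_{Je_j}s,\nabla^t_{e_j}s\rangle$ has modulus at most $\|\nabla^ts\|^2$. Integrating by parts, and using that $J$ is skew, we find that it equals
\[ \tfrac12\int\tr(JA_t)|s|^2+O(\epsilon)\big(\|s\|^2+\|s\|\,\|\nabla^ts\|\big).\]
Consequently
\begin{equation}\label{eqn:magnetic}
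\|\D_{t\nu}s\|^2\ge\int\big\langle N(A_t)s,s\big\rangle-C\epsilon\int(1+|A_t|)|s|^2,
\end{equation}
where $N(E)=-\frac12\tr(JE)-\frac{\ii}{2}\cl(E)$.

Let $JG$ be a point of the cone closest to $W_\nu$, and put $A'=J(1+2tG)$. Then $|A_t-A'|\le\epsilon+Ct\eta(1+\mu_\nu)$. Choose a unitary eigenbasis $e_1,\dots,e_m$ of $1+2tG$, with eigenvalues $\vartheta_l\ge1$. The operators $\sigma_l=-\ii\cl(e_l)\cl(Je_l)$ are commuting involutions, and
\[ N(A')=\sum_l\vartheta_l(1+\sigma_l).\]
The product of the $\sigma_l$ is the grading operator, up to a sign which is constant on $M$. Let $S'$ be the half-spinor bundle on which an odd number of the $\sigma_l$ equal $+1$. Then $N(A')\ge2$ on $S'$. So for sections of $S'$, \eqref{eqn:magnetic} gives
\begin{equation}\label{eqn:first}
\|\D_{t\nu}s\|^2\ge\int\big(2-C_1\eta(1+t+t\mu_\nu)\big)|s|^2.
\end{equation}
On the other hand $b_\nu\ge\mu_\nu-C_2$ for small $\eta$, so \eqref{eqn:Bochner} gives
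\begin{equation}\label{eqn:second}
\|\D_{t\nu}s\|^2\ge\int t(\mu_\nu-C_2)|s|^2.
\end{equation}
Adding $C_1\eta$ times \eqref{eqn:second} to \eqref{eqn:first} eliminates $\mu_\nu$:
\[ (1+C_1\eta)\|\D_{t\nu}s\|^2\ge\big(2-C_1\eta(1+t+C_2t)\big)\|s\|^2.\]
The constants $C_1,C_2,t_0$ depend only on $m$. We now fix $\eta$ so small that the right hand side is at least $\|s\|^2$ for $0\le t\le t_0$.

\emph{Step 3: conclusion.} By Steps 1 and 2, for every $t\ge0$ the restriction of $\D_{t\nu}$ to sections of $S'$ has finite-dimensional kernel and closed range on $H_\pi$. Since $V_\nu$ is bounded, this is a norm-continuous family of semi-Fredholm operators on a fixed domain. Its index, with values in $\bZ\cup\{-\infty\}$, is therefore constant \cite[Theorem IV.5.17]{Kato}. For large $t$ the index is finite by \eqref{eqn:large}. Hence $\D$ is Fredholm on $H_\pi$, with the same index as $\D_{t\nu}$, and Proposition \ref{prop:compare} identifies this index.

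Finally, for $t=0$ the estimate \eqref{eqn:magnetic} holds on all of $M$. It shows that $\D$ has no $L^2$-kernel on $S'$.
\end{proof}

\begin{proof}[\textbf{Proof of Corollary} \ref{cor:symplectic}]
Normalize the curvature of $L$ to be $-\ii\omega_0$. Give $\mathcal K$ the connection obtained by projecting the Levi-Civita connection. Its curvature is bounded in terms of $m$ and $B$, and $\LL_\xi-\nabla_{V_\xi}=\frac{\ii}{2}h_\xi$ on $\mathcal K$. The determinant line bundle of $\wedge T^\ast_{0,1}M\otimes\mathcal K^q\otimes L^k$ is $\mathcal K^{2q-1}\otimes L^{2k}$, so
\begin{equation}\label{eqn:shift}
\omega=k\omega_0+O(1),\qquad \mu=k\mu_0+\tfrac14(2q-1)h.
\end{equation}
Both $(M,kg,\omega)$ and $(M,kg,k\omega_0)$ are $O(k^{-1/2})$-flat. For $q=\frac12$ the map $\mu$ is proper by assumption. For $q=1$ it is proper by Proposition \ref{prop:field}, applied to $k\omega_0$ and $k\mu_0$. Now apply Theorem \ref{thm:main}(b), noting that $S'$ consists of the forms of odd degree.
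\end{proof}

\subsection{Remarks on the hypotheses.}
Properness of $\mu$ alone does not imply the Fredholm property, even with bounded geometry and at arbitrarily high level.

\begin{example}
Let $S^1$ rotate the hyperbolic plane, with metric $dr^2+\sinh^2\!r\,d\phi^2$. For any $k>0$ we can choose the connection so that $\mu=kr$ for $r\ge1$, and then $\omega$ is bounded. On sections of weight $\lambda$, the operator $\D^+$ is unitarily equivalent for $r\ge1$ to
\[ \frac{d}{dr}\pm\frac{kr-\lambda}{\sinh r} \]
on $L^2(dr)$. The coefficient tends to zero, so $\D$ is not Fredholm.
\end{example}

The next example is K\"ahler. It shows that $o$ cannot be replaced by $O$ in (a), and that small curvature cannot be replaced by bounded curvature in (b).

\begin{example}\label{ex:ball}
Let $K=U(2)$ act on the unit ball in $\bC^2$ with its complex hyperbolic metric, so that $|z|=\tanh r$. Let $E_\beta$ be the trivial holomorphic line bundle with $|1|^2=(1-|z|^2)^\beta$, and let $S=\wedge T^\ast_{0,1}M\otimes E_\beta$. The canonical bundle is $E_3$ twisted by a character. So for $\beta>\frac32$ the form $\omega$ is a positive multiple of the K\"ahler form, and
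\[ \mu=(\beta-\tfrac32)\mu_1+\zeta,\]
where $\zeta$ is a central constant and $|\mu_1|$ is a multiple of $\sinh^2r$. Thus $\mu$ is proper, and $|V_\xi|+|W_\xi|=O(e^{2r})=O(|\mu|)$. Outside a compact set $V_\mu$ is a positive multiple of $V_{\mu_1}$. Hence $Q^{-\infty}(M)=\ind(M,\mu_1)$ does not depend on $\beta>\frac32$.

The invariant sections are $f_0(r)+f_1(r)\overline\partial r$. On them $\D^+$ is a multiple of $d/dr$ acting in $L^2(v\,dr)$, where
\[ v=\sinh^3r\,\cosh^{1-2\beta}r\sim\mathrm{const}\cdot e^{(4-2\beta)r}.\]
The equation $(vf_1)'=0$ has no non-zero solution that is regular at the origin, so $\D^-$ has no invariant kernel. The constant function is square-integrable exactly when $\beta>2$. Applying Theorem \ref{thm:main}(b) for large $\beta$, we see that the trivial representation has multiplicity $1$ in $Q^{-\infty}(M)$.

Conjugation by $\sqrt v$ turns $d/dr$ into $d/dr-v'/2v$ on $L^2(dr)$, and the coefficient tends to $\beta-2$. So for $\beta=2$ the operator $\D$ is not Fredholm on invariant sections. For $\frac32<\beta<2$ it is Fredholm there, but its index is $0$ rather than $1$.
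\end{example}

We leave one case open. The properness hypothesis in Theorem \ref{thm:main} concerns the spin-c moment map, as in \cite{HS}. For the module $\wedge T^\ast_{0,1}M\otimes L^k$ used in \cite{MZ,P2}, this map is $k\mu_0-\frac14h$ by \eqref{eqn:shift}. It is proper for large $k$ if $\mu_0$ is proper and $|h|\le C(1+|\mu_0|)$, as happens on K\"ahler--Einstein manifolds. We have not shown that properness of $\mu_0$ alone suffices for this module.

\appendix
\section{Approximate convexity of the moment map.}\label{sec:convex}
Here we prove Proposition \ref{prop:field}. Only $g$, $J$, $\omega$ and $\mu$ are involved, not the spinor module. The following lemma is an approximate and uniform version of local convexity for moment maps (cf. \cite{GS}). The appearance of a nilpotent limit is analogous to what happens in collapsing theory \cite{FY}. All balls are closed.

\begin{lemma}\label{lem:local}
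There are constants $C\ge1\ge c>0$, depending only on $m$, such that for each $\delta\in(0,1]$ there is an $\epsilon_0=\epsilon_0(m,\delta)>0$ with the following property. Let $M$ be $\epsilon_0$-flat, and suppose that $|\mu|\ge\Lambda\ge1/\epsilon_0$ on $B(y,2\sqrt m)$. Then there is a $\xi\in\kk$ with $|\xi|\le1/\Lambda$ such that, on $B(y,1)$, the function $u=\mu_\xi+\delta$ satisfies
\begin{equation}\label{eqn:local}
0\le u\le C,\quad |V_\xi|^2\le Cu,\quad |W_\xi|\le C,\quad \dd(W_\xi)\le Cu,\quad h_\xi+Cu\ge c.
\end{equation}
\end{lemma}
\begin{proof}
The constants $C,c$ will come from a computation on $\bC^m$ at the end. Suppose the statement fails for some $\delta$. Take counterexamples $(M_j,K_j,y_j,\Lambda_j)$ which are $\epsilon_j$-flat, with $\epsilon_j\to0$ and $\Lambda_j\to\infty$.

A Killing field is determined by its 1-jet. So the elements $\xi$ for which $(\mu_\xi,V_\xi,W_\xi)$ vanishes at $y_j$ are those for which it vanishes identically, and they form an ideal. Replacing $\kk_j$ by the orthogonal ideal bounds $\dim\kk_j$ in terms of $m$. We may therefore identify each $\kk_j$ with a fixed $\bR^d$ as a Euclidean space, and each $T_{y_j}M_j$ with $\bC^m$.

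\emph{The limit.} Give $\kk_j$ the second Euclidean norm
\[ \big(\Lambda_j^2|\xi|^2+\mu_\xi^2+|V_\xi|^2+\tr(W_\xi^\ast W_\xi)\big)^{1/2},\]
evaluated at $y_j$. Let $x\mapsto\xi_j(x)$ be an isometry for this norm from a fixed Euclidean space $E$. After passing to a subsequence, the linear maps sending $x$ to $(\Lambda_j\xi,\mu_\xi,V_\xi,W_\xi)(y_j)$, with $\xi=\xi_j(x)$, converge to an isometric embedding $x\mapsto(Tx,a_x,v_x,W_x)$. Invariance of $J$ gives $|[W_\xi,J]|\le\epsilon_j|V_\xi|$, so $W_x\in\mathfrak u(m)$.

Along geodesics the triple $(\mu_\xi,V_\xi,W_\xi)$ solves the linear system
\[ X\mu_\xi=-g(AV_\xi,X),\qquad\nabla_XV_\xi=W_\xi X,\qquad\nabla_XW_\xi=\Rm(X,V_\xi).\]
In a parallel frame the coefficients converge to those of flat space. Hence the triple for $\xi_j(x)$ at $\exp_{y_j}z$ converges, uniformly for bounded $x$ and $z$, to $(q_x(z),v_x+W_xz,W_x)$, where
\[ q_x(z)=a_x-\langle Jv_x,z\rangle-\tfrac12\langle JW_xz,z\rangle.\]

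\emph{The limit algebra.} We have $|\mu_{[\xi,\eta]}|=|\omega(V_\xi,V_\eta)|$ and
\[ V_{[\xi,\eta]}=W_\eta V_\xi-W_\xi V_\eta,\qquad W_{[\xi,\eta]}=-[W_\xi,W_\eta]+O\big(\epsilon_j|V_\xi||V_\eta|\big).\]
Together with $|[\xi,\eta]|\le|\xi||\eta|$, this shows that the brackets of the $\kk_j$, transported to $E$, are bounded. We may assume that they converge. The eigenvalues of $\ad\xi_j(x)$ have modulus at most $|x|/\Lambda_j$. So for the limit bracket every $\ad_x$ is nilpotent.

The $W_x$ form a subalgebra of $\mathfrak u(m)$ in which every $\ad$ operator is both skew and nilpotent. Hence they commute, and in suitable unitary coordinates $W_x=\mathrm{diag}(\ii w_l(x))$ with $w_l\in E^\ast$. The $w_l$ vanish on brackets. For $x'\in\ker w_l$, the $l$-th component of $v_{[x,x']}$ is $-\ii w_l(x)v^l_{x'}$. If $w_l\ne0$, we iterate this with $w_l(x)\ne0$ and use nilpotence to get $v^l_{x'}=0$. Thus $v^l_x=-\ii w_l(x)p_l$ for all $x$, for some $p_l\in\bC$. It follows that the map $q\colon\bC^m\to E^\ast$ is an affine function of $\Psi(z)$, where
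\[ \Psi_l(z)=|z_l-p_l|^2\ \text{ if }w_l\ne0,\qquad\Psi_l(z)=z_l\ \text{ if }w_l=0.\]
Let $\Delta=\{\max_l|z_l|\le2\}$. Then $\Psi(\Delta)$ is a product of intervals and discs, so it is convex. The map $\Psi\colon\Delta\to\Psi(\Delta)$ has a continuous section, obtained by restricting each quadratic coordinate to a segment of a line through $0$ and $p_l$.

\emph{A supporting hyperplane.} For $z\in\Delta$ and $\beta\in\bR^d$ with $|\beta|\le\frac12$, define $\Phi_j(z,\beta)\in E^\ast$ by
\[ \Phi_j(z,\beta)(x)=\big\langle\mu(\exp_{y_j}z)+\Lambda_j\beta,\ \xi_j(x)\big\rangle.\]
Since $|\mu|\ge\Lambda_j$ on $B(y_j,2\sqrt m)$, the map $\Phi_j$ has no zeros. It converges uniformly to $\Phi(z,\beta)=q(z)+T^\ast\beta$, whose image is convex.

Suppose that $0$ were an interior point of this image. Choose a simplex in the image containing $0$ in its interior. Lift its vertices to $\Psi(\Delta)\times\{|\beta|\le\frac12\}$, extend affinely, and compose with the section of $\Psi$. This gives a continuous right inverse $\sigma$ of $\Phi$ over the simplex. Then $\Phi_j\circ\sigma$ converges uniformly to the identity, and so has a zero for large $j$ by Brouwer's theorem. This is a contradiction. Hence there is a unit vector $x\in E$ which pairs non-negatively with the image of $\Phi$. That is,
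\[ q_x(z)\ge\tfrac12|Tx|\qquad\text{for }|z|\le2.\]

\emph{The inequalities.} Write $q=q_x$, and let $G=-JW_x$ be its Hessian. For $|z|\le1$ we have $|G|\le1$, $|\nabla q(z)|\le2$ and $0\le q(z)\le3$. Moreover, for $|e|\le1$,
\[ 0\le q(z+e)=q(z)+\langle\nabla q(z),e\rangle+\tfrac12\langle Ge,e\rangle.\]
Averaging over $\pm e$ gives $G\ge-2q(z)$. Hence $\dd(W_x)\le2q(z)$ and $|G|\le\tr G+Cq(z)$. Taking $e=-\frac12\nabla q(z)$ gives $|\nabla q(z)|^2\le3q(z)$. Taking a unit vector in the same direction gives $|\nabla q(z)|\le q(z)+|G|$. The 2-jets of $q$ at $0$ and at $z$ have comparable norms, so
\[ 1=|x|\le C\big(|Tx|+q(z)+|\nabla q(z)|+|G|\big)\le C'\big(\tr G+C''q(z)\big).\]
Since $|\nabla q(z)|=|v_x+W_xz|$, these are the inequalities \eqref{eqn:local} for the limit, with $q$ in place of $u$ and with constants depending only on $m$. After enlarging $C$ and replacing $q$ by $q+\delta$, they all become strict. They therefore hold for $\xi_j(x)$ when $j$ is large, contrary to assumption.
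\end{proof}

\begin{proof}[\textbf{Proof of Proposition} \ref{prop:field}]
Let $\Lambda(y,r)$ be the minimum of $|\mu|$ on $B(y,2\sqrt m\,r)$. Since $M$ is complete and $\mu$ is proper, $\Lambda(y,r)\to\infty$ as $y\to\infty$, uniformly for bounded $r$.

Dividing $g$, $\omega$ and $\mu$ by $r^2$ gives a $\max(1,r^2)\epsilon$-flat structure, with the same $W_\xi$ and $h_\xi$. So if $\max(1,r^2)\epsilon\le\epsilon_0(m,\delta)$ and $y$ is far out, Lemma \ref{lem:local} gives a $\xi$ with
\[ |\xi|\le r^2/\Lambda(y,r).\]
It satisfies \eqref{eqn:local} on $B(y,r)$, with $u=r^{-2}\mu_\xi+\delta$ and with $|V_\xi|/r$ in place of $|V_\xi|$.

For the first claim let $C,c$ be the constants of the lemma and $0<\theta\le\frac14$. Take $r^2=C\theta$ and $\delta=c/2C$. The last inequality in \eqref{eqn:local} becomes $\mu_\xi+\theta h_\xi\ge c\theta/2$. Hence
\[ |\mu+\theta h|(y)\ge\frac{c}{2C}\,\Lambda(y,\sqrt C),\]
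which tends to infinity independently of $\theta$.

For the second claim take $r$ large, depending on $m$ and $\eta$, and $\delta=r^{-3}$. Then take $\epsilon\le r^{-2}$ small enough for the lemma to apply. Choose a maximal $r/2$-separated set $\{y_i\}$. The balls $B(y_i,r/2)$ cover $M$. By the Bishop--Gromov inequality, the overlap of the balls $B(y_i,r)$ is bounded in terms of $m$. Choose smooth $\phi_i\colon M\to[0,1]$, supported in $B(y_i,r)$ and equal to $1$ on $B(y_i,r/2)$, with $|d\phi_i|\le4/r$. For all but finitely many $i$ the lemma provides $\xi_i$ and $u_i$. Summing over these $i$, put
\[ \nu=\sum\phi_i^2\xi_i,\qquad u=\sum\phi_i^2u_i.\]
Then $\nu\to0$ at infinity. Outside a compact set $1\le\sum\phi_i^2\le C$, and \eqref{eqn:local} gives
\begin{gather*}
0\le u\le C,\qquad \mu_\nu\ge r^2u-C/r,\qquad h_\nu+Cu\ge c,\\
|V_\nu|\le Cr,\qquad |W_\nu|\le C,\qquad \dd(W_\nu)\le Cu,\\
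|P_\nu|\le\sum2\phi_i|d\phi_i|\,|V_{\xi_i}|\le C\sum\phi_i\sqrt{u_i}\le C\sqrt u.
\end{gather*}
For large $r$ it follows that $\mu_\nu\ge-\eta$ and $\mu_\nu+\frac14h_\nu\ge c/8$, and that
\[ |P_\nu|+\dd(W_\nu)\le C\Big(ru+\frac1r\Big)\le\frac{C'}{r}(1+\mu_\nu)\le\eta(1+\mu_\nu).\]
Decreasing $\epsilon$ so that $Cr\le\eta/\epsilon$ and $\epsilon\le\eta$, we obtain \eqref{eqn:field}.

It remains to make $\nu$ equivariant. Each map $y\mapsto\Ad_k^{-1}\nu(k.y)$, $k\in K$, satisfies \eqref{eqn:field} outside one fixed invariant compact set. The quantities $\mu_\nu,V_\nu,W_\nu,P_\nu,h_\nu$ are linear in $\nu$, and the inequalities \eqref{eqn:field} are convex in them. So the average over $K$ satisfies \eqref{eqn:field} as well, and it still tends to zero at infinity.
\end{proof}

\begin{thebibliography}{99}
\bibitem{BB} C.~B\"ar and W.~Ballmann, \emph{Boundary value problems for elliptic differential operators of first order}, Surv. Differ. Geom. \textbf{17} (2012), 1--78.
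\bibitem{BU} D.~Borthwick and A.~Uribe, \emph{Almost complex structures and geometric quantization}, Math. Res. Lett. \textbf{3} (1996), 845--861.
\bibitem{Br} M.~Braverman, \emph{Index theorem for equivariant Dirac operators on noncompact manifolds}, K-Theory \textbf{27} (2002), 61--101.
\bibitem{Bu} U.~Bunke, \emph{A K-theoretic relative index theorem and Callias-type Dirac operators}, Math. Ann. \textbf{303} (1995), 241--279.
\bibitem{F} H.~Fujita, \emph{Deformation of Dirac operators along orbits and quantization of non-compact Hamiltonian torus manifolds}, arXiv:2001.02280.
\bibitem{FY} K.~Fukaya and T.~Yamaguchi, \emph{The fundamental groups of almost nonnegatively curved manifolds}, Ann. of Math. \textbf{136} (1992), 253--333.
\bibitem{GS} V.~Guillemin and S.~Sternberg, \emph{Convexity properties of the moment mapping}, Invent. Math. \textbf{67} (1982), 491--513.
\bibitem{HS} P.~Hochs and Y.~Song, \emph{Equivariant indices of Spin$^c$-Dirac operators for proper moment maps}, Duke Math. J. \textbf{166} (2017), 1125--1178; arXiv:1503.00801.
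\bibitem{Kato} T.~Kato, \emph{Perturbation theory for linear operators}, 2nd ed., Springer, 1976.
\bibitem{L} Y.~Loizides, \emph{Index formula for Hamiltonian loop group spaces}, arXiv:2106.03813.
\bibitem{LS} Y.~Loizides and Y.~Song, \emph{Quantization of Hamiltonian loop group spaces}, Math. Ann. \textbf{374} (2019), 681--722; arXiv:1804.00110.
\bibitem{LS2} Y.~Loizides and Y.~Song, \emph{Norm-square localization and the quantization of Hamiltonian loop group spaces}, arXiv:1810.02347.
\bibitem{MM} X.~Ma and G.~Marinescu, \emph{The spin$^c$ Dirac operator on high tensor powers of a line bundle}, Math. Z. \textbf{240} (2002), 651--664.
\bibitem{MZ} X.~Ma and W.~Zhang, \emph{Geometric quantization for proper moment maps: the Vergne conjecture}, Acta Math. \textbf{212} (2014), 11--57.
\bibitem{P1} P.-E.~Paradan, \emph{Spin$^c$-quantization and the $K$-multiplicities of the discrete series}, Ann. Sci. \'Ecole Norm. Sup. \textbf{36} (2003), 805--845.
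\bibitem{P2} P.-E.~Paradan, \emph{Formal geometric quantization II}, Pacific J. Math. \textbf{253} (2011), 169--211.
\bibitem{P3} P.-E.~Paradan, \emph{Quantization commutes with reduction in the non-compact setting: the case of holomorphic discrete series}, J. Eur. Math. Soc. \textbf{17} (2015), 955--990.
\bibitem{PV} P.-E.~Paradan and M.~Vergne, \emph{Equivariant Dirac operators and differentiable geometric invariant theory}, Acta Math. \textbf{218} (2017), 137--199.
\bibitem{TZ} Y.~Tian and W.~Zhang, \emph{An analytic proof of the geometric quantization conjecture of Guillemin--Sternberg}, Invent. Math. \textbf{132} (1998), 229--259.
\end{thebibliography}
\end{document}
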